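\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[top=3cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\n}[1]{\mathscr{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\Delta}
\newcommand{\Wo}{\mathring W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Optimal Stefan Problem: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abdulla and Poggi posed the recovery of the heat source in the multiphase Stefan problem on a bounded Lipschitz domain as an optimal control problem. They proved that an optimal control exists and that the finite difference approximations converge in functional and in control. We give a short proof of both theorems, for the same scheme and with no relation between the mesh steps. Grid functions are treated as step functions. The multilinear interpolation is then a moving average of the discrete state, and every difference in the scheme can be moved onto a smooth test function, so the limit of the discrete gradients never has to be identified. One passage to the limit yields the weak solution, the weak continuity of the cost, and both theorems.
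\end{abstract}

\section{Introduction}

\subsection{Introduction and Motivation}

Fix $d\ge1$, a bounded Lipschitz domain $\Omega\subset\R^d$ and a time $T>0$. Put $D=\Omega\times(0,T]$ and $S=\partial\Omega\times(0,T]$. A material occupying $\Omega$ changes phase at the temperatures $u^1<\dots<u^J$. In the multiphase Stefan problem \cite{LSU}, its temperature $u$ and the interfaces $S^j=\{u=u^j\}$ obey
\begin{equation}\label{stefan}
\begin{aligned}
&\alpha(u)u_t-\dv(\kappa(u)\nabla u)=f &&\text{off the interfaces},\\
&[u]=0,\qquad \lambda_j\mathbf n_t+[\kappa(u)\nabla u]\cdot\mathbf n_x=0 &&\text{on }S^j,\\
&u(\cdot,0)=\phi,\qquad u|_S=0.
\end{aligned}
\end{equation}
Here $\lambda_j>0$ is a latent heat, $(\mathbf n_x,\mathbf n_t)$ is normal to $S^j$, and $[\,\cdot\,]$ is the value on the colder side minus the value on the warmer side. In the inverse problem the source $f$ is unknown, and it is to be recovered from a measurement $u(\cdot,T)=\nu$.

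The weak theory of \eqref{stefan} is due to Kamenomostskaya \cite{Kam} and Oleinik \cite{Ole}. After treating a boundary control problem in one dimension \cite{AP1}, Abdulla and Poggi \cite{AP} recast this inverse problem as an optimal control problem in any dimension, and proved Theorems \ref{optsol} and \ref{funcapprox} below. Abdulla and Cosgrove \cite{AC} carried their method over to more general operators. For a fixed source, Droniou and Eymard \cite{DE} prove uniform-in-time convergence of a wide class of schemes, using discrete Aubin--Simon and Ascoli theorems and an energy identity. Del Teso, Endal and Jakobsen \cite{TEJ} treat monotone schemes on the whole space by compactness in $L_1$.

The purpose of this paper is to simplify the proof in \cite{AP}. We keep its two a priori estimates, in $L_\infty$ and in $W_2^{1,1}$, and change the rest in three ways.
\begin{enumerate}
\item The longest step of \cite{AP} is a six-part comparison of four interpolations, which ends by identifying the weak limit of the discrete gradients. We replace it by the averaging formula \eqref{average}. The limit of the discrete gradients is not needed, because they do not occur in the identity \eqref{moved} in which we pass to the limit.
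\item In \cite{AP} one passes to the limit in the equation twice, once for the scheme and once for a minimizing sequence, and then applies an approximation criterion of Vasil'ev. We pass to the limit once, and the statements about controls follow in a few lines.
\item Three auxiliary results of \cite{AP} are dispensed with: the convergence of successive approximations for the scheme, the strong convergence of differenced Steklov averages, and the uniqueness theorem quoted from \cite{LSU}. In their place we use convexity, Hardy's inequality, and one test function.
\end{enumerate}

The individual tools are not new. Step functions and their convolutions are classical in the study of difference schemes, following C\'ea \cite{Cea} and Aubin \cite{Aub}, and \eqref{average} is the familiar description of the linear B-spline as a convolution of two boxes. Schemes of Stefan type are read as equations for step functions, with distributional limits, in \cite{TEJ}. The test function in Lemma \ref{unique} is Oleinik's, see \cite[Chapter 5]{Vaz}. The reasoning in Sections \ref{exists} and \ref{conv} is standard in $\Gamma$-convergence \cite{DM}.

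The remainder of this section states the problems and the results. Section \ref{prelim} shows that weak solutions are unique and that the scheme is uniquely solvable. Section \ref{estimates} contains the estimates, Section \ref{interpolation} the averaging formula, and Section \ref{approxsec} the passage to the limit. The main theorems are deduced in Sections \ref{exists} and \ref{conv}. The Appendix, on which these proofs do not depend, settles two points in the formulation of \cite{AP}.

\subsection{Notations}

Functions on $\Omega$ are extended by zero, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L_2(\R^d)$. The space $W_2^{1,1}(D)$ consists of the $g\in L_2(D)$ with $g_t,\nabla g\in L_2(D)$, and $\Wo_2^{1,1}(D)$ is its closed subspace of functions with zero trace on $S$. Likewise $\Wo_2^1(\Omega)$ is the subspace of $W_2^1(\Omega)$ with zero trace on $\partial\Omega$. Constants $C$ may depend on the data, but not on the mesh or on the admissible control. We use the following textbook facts (see \cite{Gri,LSU}).
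\begin{enumerate}[(S1)]
\item The embedding $W_2^{1,1}(D)\to L_2(D)$ is compact, and so are the trace maps $W_2^{1,1}(D)\to L_2(\Omega)$ at $t=0$ and $t=T$.
\item $C_c^\infty(\Omega\times[0,T))$ is dense in $\{\psi\in\Wo_2^{1,1}(D):\psi(\cdot,T)=0\}$.
\item (Hardy's inequality.) $\|g/\dist(\cdot,\partial\Omega)\|_{L_2(\Omega)}\le C\|\nabla g\|$ for all $g\in\Wo_2^1(\Omega)$.
\end{enumerate}

\subsection{Multiphase Stefan Optimal Control Problem}

Let $F(s)=\int_0^s\kappa$, and set $v=F(u)$, $\Phi=F(\phi)$, $\Gamma=F(\nu)$. Let $b$ be an increasing function that jumps by $\lambda_j$ at $F(u^j)$ and has derivative $(\alpha/\kappa)\circ F^{-1}$ elsewhere. Its one-sided limits are written $b(s\pm)$. Then \eqref{stefan} becomes $b(v)_t-\dv\nabla v=f$, in the following sense.

\begin{definition}\label{weakdef}
A \emph{weak solution} with source $f$ is a function $v\in\Wo_2^{1,1}(D)\cap L_\infty(D)$ for which there is a measurable $B$ such that $b(v-)\le B\le b(v+)$ a.e.\ and
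\begin{equation}\label{weak}
\int_D\big(-B\psi_t+\nabla v\cdot\nabla\psi-f\psi\big)\,dx\,dt=\int_\Omega b(\Phi)\,\psi(x,0)\,dx
\end{equation}
for all $\psi\in\Wo_2^{1,1}(D)$ with $\psi(\cdot,T)=0$.
\end{definition}

This is the property that is verified in \cite{AP} and taken as the definition in \cite{AC}; see Remark \ref{quantifier}. Given $R>0$, \emph{Problem $\mathcal I$} is to minimize
\[
\n J(f)=\|v(\cdot,T;f)-\Gamma\|^2\qquad\text{over}\qquad\n F^R=\{f\in L_\infty(D):|f|\le R\text{ a.e.}\},
\]
where $v(\cdot,\cdot\,;f)$ is the weak solution with source $f$. The set $\n F^R$ is bounded, closed and convex in $L_2(D)$, hence weakly sequentially compact.

\subsection{Discrete Optimal Control Problem}

A discretization is a pair $\D=(\tau,h)$ with $h>0$ and $\tau=T/n$, $n\in\mathbb N$. We write $t_k=k\tau$, and $\D\to0$ refers to any sequence with $\tau\to0$ and $h\to0$. For $\gamma\in\mathbb Z^d$ let $K_\gamma=h\gamma+[0,h)^d$, and put
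\begin{align*}
\n A&=\{\gamma:h\gamma+[0,h]^d\subset\overline\Omega\},&\Omega_h&=\textstyle\bigcup_{\gamma\in\n A}K_\gamma,\\
\n A'&=\{\gamma:h\gamma+[-h,h]^d\subset\overline\Omega\},&\Omega_h'&=\textstyle\bigcup_{\gamma\in\n A'}K_\gamma.
\end{align*}
Thus $\n A$ lists the cubes of the discrete domain, and $\n A'$ lists its interior nodes. Since $[-h,h]^d$ has diameter $2\sqrt d\,h$,
\begin{equation}\label{strip}
\dist(x,\partial\Omega)\le2\sqrt d\,h\qquad\text{for }x\in\Omega\setminus\Omega_h'.
\end{equation}

We identify a grid function with the step function whose value on $K_\gamma$ is the value at the node $h\gamma$. Let $X_h$ be the finite-dimensional space of such functions that vanish outside $\Omega_h'$. For any function $g$ on $\R^d$, set $\nabla_hg=(\partial_1^hg,\dots,\partial_d^hg)$, where
\[
\partial_i^hg(x)=\frac{g(x+he_i)-g(x)}h,\qquad\text{and}\qquad L_hg(x)=\sum_{i=1}^d\frac{g(x+he_i)-2g(x)+g(x-he_i)}{h^2}.
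\]
Translation invariance of the integral gives
\begin{equation}\label{parts}
(L_hg,\eta)=-(\nabla_hg,\nabla_h\eta)=(g,L_h\eta),\qquad g,\eta\in L_2(\R^d).
\end{equation}

The discrete control set $\n F_\D^R$ consists of those $f\in\n F^R$ that are constant on each cell $K_\gamma\times(t_{k-1},t_k]$ with $\gamma\in\n A$, and zero elsewhere. The interpolating map $\n P_\D$ of \cite{AP} is thus the inclusion $\n F_\D^R\subset\n F^R$. Averaging over these cells defines $\n Q_\D:\n F^R\to\n F_\D^R$. Let $\Pi_h$ replace a function on $\R^d$ by its mean on each $K_\gamma$, and put $\Phi_h=\Pi_h(\one_{\Omega_h'}\Phi)$ and $\Gamma_h=\Pi_h(\one_{\Omega_h}\Gamma)$. As $\D\to0$,
\begin{equation}\label{data}
\Phi_h\to\Phi\ \text{ and }\ \Gamma_h\to\Gamma\ \text{ in }L_2(\Omega),\qquad\n Q_\D f\to f\ \text{ in }L_2(D).
\end{equation}
Indeed, the three operations are linear contractions in $L_2$, and by \eqref{strip} the convergence holds for continuous functions of compact support.

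Finally, let $b_n$ be the convolution of $b$ with a nonnegative smooth mollifier supported in $[-1/n,1/n]$.

\begin{definition}\label{statedef}
Let $f\in\n F_\D^R$, and let $f_k$ be its value for $t\in(t_{k-1},t_k]$. The \emph{discrete state vector} of $f$ is the sequence $v_0,\dots,v_n\in X_h$ with $v_0=\Phi_h$ and, for $1\le k\le n$,
\begin{equation}\label{scheme}
\frac1\tau\big(b_n(v_k)-b_n(v_{k-1}),\eta\big)+(\nabla_hv_k,\nabla_h\eta)=(f_k,\eta)\qquad\text{for all }\eta\in X_h.
\end{equation}
\end{definition}

Every integrand in \eqref{scheme} is constant on the cubes and vanishes outside $\Omega_h$. The integrals are therefore sums $\sum_{\n A}h^d(\cdots)$, and \eqref{scheme} is exactly the scheme of \cite[Definition 3]{AP}. \emph{Problem $\mathcal I_\D$} is to minimize
\[
\n I_\D(f)=\|v_n-\Gamma_h\|^2\qquad\text{over }\n F_\D^R.
\]
We regard the whole state vector as one step function: $v_\D(\cdot,t)=v_k$ for $t\in(t_{k-1},t_k]$, $0\le k\le n$. Its \emph{multilinear interpolation} $V_\D'$ is the continuous function on $\R^d\times[0,T]$ that is affine in each variable on each cell and satisfies $V_\D'(h\gamma,t_k)=v_k(h\gamma)$.

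\subsection{Assumptions}

The hypotheses of \cite{AP} are the following.
\begin{enumerate}[(a)]
\item $\Omega$ is a bounded open set with Lipschitz boundary.
\item $\alpha$ and $\kappa$ are positive, are $C^1$ away from the points $u^j$, and have positive one-sided limits there.
\item $\liminf_{|s|\to\infty}\alpha(s)/\kappa(s)>0$.
\item $F(s)\to\pm\infty$ as $s\to\pm\infty$.
\item $\phi\in W_2^1(\Omega)\cap L_\infty(\Omega)$.
\item $\nu\in L_2(\Omega)$, and at least one of $\nu$, $\kappa$ is bounded.
\item Each level set $\{\phi=u^j\}$ is a null set.
\end{enumerate}
Problem $\mathcal I$ also presupposes the compatibility condition
\begin{equation}\label{compat}
\Phi|_{\partial\Omega}=0,
\end{equation}
which is tacit in \cite{AP} and which we assume. It is no restriction: if it fails, no control has a weak solution and $\n J$ is undefined (Proposition \ref{necessary}). Proposition \ref{incompatible} covers that case too, in a larger class of solutions.

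By (b)--(d), $F$ is a locally Lipschitz bijection of $\R$ and $\bar b:=\inf\alpha/\kappa>0$. All that we use about the data is that $\Phi\in\Wo_2^1(\Omega)\cap L_\infty(\Omega)$, that $\Gamma\in L_2(\Omega)$, that $b$ is continuous at $\Phi(x)$ for a.e.\ $x\in\Omega$, and that
\begin{equation}\label{mono}
b(s)-b(r)\ge\bar b\,(s-r)\qquad\text{for }s>r.
\end{equation}
From \eqref{mono} we obtain
\begin{equation}\label{bn}
b_n'\ge\bar b,\qquad b(s-1/n)\le b_n(s)\le b(s+1/n).
\end{equation}

\subsection{Main Results}

Put $\n J_*=\inf_{\n F^R}\n J$ and $\n I_{\D*}=\inf_{\n F_\D^R}\n I_\D$. The next two statements are Theorems 4 and 5 of \cite{AP}.

\begin{theorem}\label{optsol}
The set $\n F_*=\{f\in\n F^R:\n J(f)=\n J_*\}$ of optimal controls is nonempty.
\end{theorem}

\begin{theorem}\label{funcapprox}
As $\D\to0$, we have $\n I_{\D*}\to\n J_*$. Suppose further that $0<\ep_\D\to0$ and that $f_\D\in\n F_\D^R$ satisfy
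\begin{equation}\label{almost}
\n I_{\D*}\le\n I_\D(f_\D)\le\n I_{\D*}+\ep_\D.
\end{equation}
Then $\n J(f_\D)\to\n J_*$, the sequence $\{f_\D\}$ is bounded in $L_2(D)$, and each of its weak limit points $f_*$ belongs to $\n F_*$. Along any subsequence on which $f_\D\rightharpoonup f_*$, the interpolations $V_\D'$ of the corresponding discrete state vectors converge weakly in $W_2^{1,1}(D)$ to the weak solution $v(\cdot,\cdot\,;f_*)$.
\end{theorem}

\section{Preliminary Results}\label{prelim}

\begin{lemma}\label{unique}
Each $f\in\n F^R$ has at most one weak solution.
\end{lemma}

\begin{proof}
Let $(v,B)$ and $(\tilde v,\tilde B)$ be as in Definition \ref{weakdef}, and put $w=v-\tilde v$. By \eqref{mono}, $(B-\tilde B)w\ge\bar bw^2$. Subtract the two identities \eqref{weak} and take $\psi(\cdot,t)=\int_t^Tw(\cdot,s)\,ds$. Since $\psi_t=-w$,
\[
0=\int_D(B-\tilde B)w-\int_D\nabla\psi_t\cdot\nabla\psi\ \ge\ \bar b\int_Dw^2+\frac12\|\nabla\psi(\cdot,0)\|^2.\qedhere
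\]
\end{proof}

\begin{lemma}\label{solvable}
Each $f\in\n F_\D^R$ has exactly one discrete state vector, and
\begin{equation}\label{pointwise}
\frac{b_n(v_k)-b_n(v_{k-1})}\tau-L_hv_k=f_k\qquad\text{in }\Omega_h',\quad 1\le k\le n.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be a primitive of $b_n$. Given $v_{k-1}$, identity \eqref{scheme} says that $v_k$ is a critical point of
\[
X_h\ni w\longmapsto\frac1\tau\int_{\Omega_h'}\big(G(w)-b_n(v_{k-1})w\big)\,dx+\frac12\|\nabla_hw\|^2-(f_k,w).
\]
Since $G''\ge\bar b$, this function is strictly convex and coercive, so it has exactly one critical point. For \eqref{pointwise}, take $\eta=\one_{K_\gamma}$ with $\gamma\in\n A'$ and use \eqref{parts}.
\end{proof}

\section{Estimates}\label{estimates}

In this section and the next, $\D$ and $f\in\n F_\D^R$ are arbitrary.

\begin{theorem}[Discrete Maximum Principle]\label{bounded}
$|v_\D|\le M:=\|\Phi\|_{L_\infty(\Omega)}+TR/\bar b$.
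\end{theorem}

\begin{proof}
Let $M_k=\max|v_k|$, so that $M_0\le\|\Phi\|_{L_\infty(\Omega)}$. Suppose $M_k>M_{k-1}$. Then $|v_k(x)|=M_k$ at some $x\in\Omega_h'$. If $v_k(x)=M_k$, then $L_hv_k(x)\le0$, and \eqref{bn}, \eqref{pointwise} give
\[
\bar b\,(M_k-M_{k-1})\le b_n(v_k(x))-b_n(v_{k-1}(x))\le\tau R.
\]
The case $v_k(x)=-M_k$ is symmetric. Hence $M_k\le M_{k-1}+\tau R/\bar b$ for every $k$.
\end{proof}

\begin{theorem}[Discrete Energy Estimate]\label{energy}
\begin{equation}\label{energyest}
\sum_{k=1}^n\frac{\|v_k-v_{k-1}\|^2}\tau+\max_{0\le k\le n}\|\nabla_hv_k\|^2\le C.
\end{equation}
\end{theorem}

\begin{proof}
Take $\eta=v_k-v_{k-1}$ in \eqref{scheme}. The inequalities $b_n'\ge\bar b$, $\ 2p\cdot(p-q)\ge|p|^2-|q|^2$ and $2(f_k,\eta)\le(\bar b/\tau)\|\eta\|^2+(\tau/\bar b)\|f_k\|^2$ give
\begin{equation}\label{step}
\frac{\bar b}\tau\|v_k-v_{k-1}\|^2+\|\nabla_hv_k\|^2-\|\nabla_hv_{k-1}\|^2\le\frac\tau{\bar b}R^2|\Omega|.
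\end{equation}
After summing over $k$, it remains to bound $\|\nabla_hv_0\|$. Write $v_0=\Pi_h(\Phi-r)$, where $r=\one_{\Omega\setminus\Omega_h'}\Phi$. By \eqref{strip} and (S3), $\|r\|\le Ch$. The contraction $\Pi_h$ commutes with $\partial_i^h$, and $\Phi\in W_2^1(\R^d)$ by \eqref{compat}. Therefore
\[
\|\partial_i^hv_0\|\le\|\partial_i^h\Phi\|+\frac2h\|r\|\le\|\Phi_{x_i}\|+C.\qedhere
\]
\end{proof}

\section{Theorem on the Interpolation of a Discrete State Vector}\label{interpolation}

\begin{theorem}\label{interp}
The multilinear interpolation is a moving average of the discrete state:
\begin{equation}\label{average}
V_\D'(x,t)=\frac1{\tau h^d}\int_{t-\tau}^t\int_{[0,h]^d}v_\D(x+y,s)\,dy\,ds.
\end{equation}
It belongs to $\Wo_2^{1,1}(D)$, and
\begin{equation}\label{interpest}
\|V_\D'\|_{W_2^{1,1}(D)}\le C,\qquad\sup_{0<t\le T}\|V_\D'(\cdot,t)-v_\D(\cdot,t)\|\le C(h+\sqrt\tau).
\end{equation}
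\end{theorem}

\begin{proof}
The average in \eqref{average} sends the indicator of the cell $K_\gamma\times(t_{k-1},t_k]$ to
\[
\big(1-|t/\tau-k|\big)_+\prod_{i=1}^d\big(1-|x_i/h-\gamma_i|\big)_+,
\]
which is the multilinear basis function of the node $(h\gamma,t_k)$. Linearity gives \eqref{average}. For $\gamma\in\n A'$, this Lipschitz function vanishes unless $x$ lies in $h\gamma+(-h,h)^d\subset\operatorname{int}\overline\Omega=\Omega$. Hence $V_\D'\in\Wo_2^{1,1}(D)$.

The derivative of a moving average $\frac1h\int_\xi^{\xi+h}g$ is the difference quotient $(g(\xi+h)-g(\xi))/h$. So for $t\in(t_{k-1},t_k]$, formula \eqref{average} shows that
\begin{itemize}
\item $\partial_tV_\D'(\cdot,t)$ is an average of translates of $(v_k-v_{k-1})/\tau$, if $t\ne t_k$;
\item $\partial_{x_i}V_\D'(\cdot,t)$ is an average of translates of $\partial_i^hv_{k-1}$ and $\partial_i^hv_k$;
\item $V_\D'(\cdot,t)-v_k$ is an average of the functions $v_j(\cdot+y)-v_k$, with $j\in\{k-1,k\}$ and $y\in[0,h]^d$.
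\end{itemize}
The norm of an average is at most the average of the norms. Hence the first two items, \eqref{energyest} and $|V_\D'|\le M$ give the first bound in \eqref{interpest}.

For the second bound, note that $v_j(x+y_ie_i)-v_j(x)$ equals either $0$ or $h\,\partial_i^hv_j(x)$. Shifting one coordinate at a time and using \eqref{energyest}, we get
\[
\|v_j(\cdot+y)-v_k\|\le h\sum_{i=1}^d\|\partial_i^hv_j\|+\|v_k-v_{k-1}\|\le C(h+\sqrt\tau).\qedhere
\]
\end{proof}

\section{Approximation Theorem}\label{approxsec}

\begin{theorem}\label{approx}
Let $\D\to0$, and let $f_\D\in\n F_\D^R$ converge weakly in $L_2(D)$ to $f$. Then $f$ has a weak solution $v$, and
\[
V_\D'\rightharpoonup v\ \text{ in }W_2^{1,1}(D),\qquad\n I_\D(f_\D)\to\n J(f).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{bounded} and \eqref{bn}, the functions $v_\D$ and $b_n(v_\D)$ are uniformly bounded. By \eqref{interpest}, (S1) and \eqref{data}, every subsequence has a further subsequence along which
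\[
V_\D'\rightharpoonup v\ \text{ in }\Wo_2^{1,1}(D),\qquad v_\D\to v\ \text{ a.e.},\qquad\Phi_h\to\Phi\ \text{ a.e.},\qquad b_n(v_\D)\rightharpoonup B\ \text{ in }L_2(D),
\]
for some $v$ and $B$. In particular $|v|\le M$. By \eqref{bn},
\[
b(v-)\le\liminf b_n(v_\D)\le\limsup b_n(v_\D)\le b(v+)\qquad\text{a.e. in }D.
\]
Fatou's lemma gives $\int_Eb(v-)\le\int_EB\le\int_Eb(v+)$ for every measurable $E\subset D$, so $b(v-)\le B\le b(v+)$ a.e. Also $b_n(\Phi_h)\to b(\Phi)$ a.e.\ in $\Omega$, because $b$ is continuous at almost every $\Phi(x)$.

Let $\psi\in C_c^\infty(\Omega\times[0,T))$, extended by zero. For small $h$ its support lies in $\Omega_h'\times[0,T)$, by \eqref{strip}. Multiply \eqref{pointwise} by $\psi$ and integrate over $D$. Move the space differences onto $\psi$ by \eqref{parts}, and the time difference by a shift in $t$. The result is
\begin{equation}\label{moved}
\int_D\Big[b_n(v_\D)\frac{\psi(x,t+\tau)-\psi(x,t)}\tau+v_\D L_h\psi+f_\D\psi\Big]dx\,dt+\frac1\tau\int_0^\tau\!\!\int_\Omega b_n(\Phi_h)\,\psi\,dx\,dt=0.
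\end{equation}
The difference quotients of $\psi$ converge uniformly to its derivatives, so in the limit
\[
\int_D\big(B\psi_t+v\dv\nabla\psi+f\psi\big)\,dx\,dt+\int_\Omega b(\Phi)\,\psi(x,0)\,dx=0.
\]
Integrating the second term by parts gives \eqref{weak}, and (S2) extends it to all test functions. Thus $v$ is a weak solution. By Lemma \ref{unique} it does not depend on the subsequence, so the whole sequence $V_\D'$ converges weakly to $v$.

Finally, $V_\D'(\cdot,T)\to v(\cdot,T)$ in $L_2(\Omega)$ by (S1), and so $v_n\to v(\cdot,T)$ by \eqref{interpest}. Since $\Gamma_h\to\Gamma$, we conclude that $\n I_\D(f_\D)=\|v_n-\Gamma_h\|^2\to\n J(f)$.
\end{proof}

By \eqref{data}, the theorem applies to $f_\D=\n Q_\D f$. This gives the following.

\begin{corollary}\label{recovery}
Every $f\in\n F^R$ has a unique weak solution, and $\n I_\D(\n Q_\D f)\to\n J(f)$ as $\D\to0$.
\end{corollary}

\section{Existence of the Optimal Control}\label{exists}

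\begin{corollary}\label{weakcont}
If $g_\ell\in\n F^R$ and $g_\ell\rightharpoonup g$ in $L_2(D)$, then $\n J(g_\ell)\to\n J(g)$.
\end{corollary}

\begin{proof}
By \eqref{data} and Corollary \ref{recovery}, there is a discretization $\D_\ell$ with both steps less than $1/\ell$ such that
\[
\|\n Q_{\D_\ell}g_\ell-g_\ell\|_{L_2(D)}+\big|\n I_{\D_\ell}(\n Q_{\D_\ell}g_\ell)-\n J(g_\ell)\big|<1/\ell.
\]
Then $\n Q_{\D_\ell}g_\ell\rightharpoonup g$, and Theorem \ref{approx} gives $\n I_{\D_\ell}(\n Q_{\D_\ell}g_\ell)\to\n J(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optsol}]
A minimizing sequence has a subsequence that converges weakly to some $g\in\n F^R$. By Corollary \ref{weakcont}, $\n J(g)=\n J_*$.
\end{proof}

\section{Convergence of the Discrete Optimal Control Problem}\label{conv}

\begin{proof}[Proof of Theorem \ref{funcapprox}]
Controls satisfying \eqref{almost} exist for any $\ep_\D>0$. They lie in $\n F^R$, so they are bounded in $L_2(D)$. Consider any subsequence along which $f_\D\rightharpoonup f_*$, and let $g\in\n F_*$. Along this subsequence, Theorem \ref{approx}, \eqref{almost} and Corollary \ref{recovery} give
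\[
\n J_*\le\n J(f_*)=\lim\n I_\D(f_\D)=\lim\n I_{\D*}\le\lim\n I_\D(\n Q_\D g)=\n J(g)=\n J_*.
\]
Hence $f_*\in\n F_*$ and $\n I_{\D*}\to\n J_*$. Along the same subsequence, $\n J(f_\D)\to\n J_*$ by Corollary \ref{weakcont}, and $V_\D'\rightharpoonup v(\cdot,\cdot\,;f_*)$ in $W_2^{1,1}(D)$ by Theorem \ref{approx}. Every subsequence of $\{f_\D\}$ contains a weakly convergent one, so $\n I_{\D*}\to\n J_*$ and $\n J(f_\D)\to\n J_*$ along the whole sequence.
\end{proof}

\appendix
\section{Remarks on the Formulation}

\begin{remark}\label{quantifier}
Definition 2 of \cite{AP} asks for \eqref{weak} with \emph{every} selection $B$. The proofs there establish it for \emph{some} $B$, and Remark 10 of \cite{AP} treats the two conditions as equivalent. By Lemma \ref{unique}, a solution in the first sense coincides with ours whenever it exists. It need not exist, because a source can create a mushy region \cite{BMP}.

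For example, let $\Omega=(0,\pi)$, $T=2$, $b(s)=s+\one_{\{s>0\}}$, $\Phi=\sin x$ and $f=-t\,\one_{\{t<1\}}\sin x$. The weak solution is $v=(1-t)_+\sin x$, with $B=v+1$. Changing $B$ to $0$ for $t>1$ gives another selection, for which \eqref{weak} fails. So Definition \ref{weakdef} is the reading under which $\n J$ is defined on all of $\n F^R$.
\end{remark}

\begin{proposition}\label{necessary}
Assume only {\rm(a)--(g)}. If some $f\in\n F^R$ has a weak solution $v$, then \eqref{compat} holds.
\end{proposition}

\begin{proof}
Take $\psi=(1-t/s)_+\eta(x)$ in \eqref{weak}, with $\eta\in C_c^\infty(\Omega)$. Since $B$ is bounded, this shows that $\frac1s\int_0^sB\,dt\rightharpoonup b(\Phi)$ in $L_2(\Omega)$ as $s\to0$. Since $v\in C([0,T];L_2(\Omega))$, inequality \eqref{mono} gives
\[
\bar b\,\|v(\cdot,0)-\Phi\|^2\le\lim_{s\to0}\frac1s\int_0^s\!\!\int_\Omega\big(B-b(\Phi)\big)(v-\Phi)\,dx\,dt=0.
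\]
Now $g_s=\Phi-\frac1s\int_0^sv\,dt$ has the same trace on $\partial\Omega$ as $\Phi$. By the Cauchy--Schwarz inequality,
\[
\|g_s\|\le\sqrt s\,\|v_t\|_{L_2(\Omega\times(0,s))}=o(\sqrt s),\qquad\|g_s\|_{W_2^1(\Omega)}=O(1/\sqrt s).
\]
The trace inequality $\|g\|_{L_2(\partial\Omega)}^2\le C\|g\|\,\|g\|_{W_2^1(\Omega)}$ (see \cite[Section 1.5.1]{Gri}) shows that this trace is zero.
\end{proof}

\begin{proposition}\label{incompatible}
Assume only {\rm(a)--(g)}, and allow $v\in L_2(0,T;\Wo_2^1(\Omega))\cap L_\infty(D)$ in Definition \ref{weakdef}. Then Theorems \ref{optsol} and \ref{funcapprox} hold, with $V_\D'$ converging weakly in $W_2^{1,1}(D_\delta)$ for every $\delta\in(0,T)$, where $D_\delta=\Omega\times(\delta,T]$.
\end{proposition}

\begin{proof}
Condition \eqref{compat} was used only to bound $\|\nabla_hv_0\|$. We start from a later time level instead. The function $\Psi(s)=\int_0^s\sigma b_n'(\sigma)\,d\sigma$ is nonnegative and satisfies $\Psi(s)-\Psi(r)\le s\,(b_n(s)-b_n(r))$. Taking $\eta=\tau v_k$ in \eqref{scheme}, summing, and using Theorem \ref{bounded}, we get
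\begin{equation}\label{first}
\sum_{k=1}^n\tau\|\nabla_hv_k\|^2\le\int_\Omega\Psi(v_0)\,dx+RM|D|\le C.
\end{equation}
If $\tau\le\delta$, there is thus an index $l\ge1$ with $t_l\le\delta$ and $\|\nabla_hv_l\|^2\le2C/\delta$. Summing \eqref{step} from $k=l+1$, we obtain \eqref{interpest} on $D_\delta$, with constants depending on $\delta$. By \eqref{first} and \eqref{average}, the bound on $\|\nabla V_\D'\|_{L_2(D_\delta)}$ does not depend on $\delta$.

Along a diagonal subsequence, therefore, $V_\D'\rightharpoonup v$ in every $W_2^{1,1}(D_\delta)$ and $v_\D\to v$ a.e.\ in $D$, where $v$ lies in the enlarged class and has a trace at $t=T$. The limit in \eqref{moved} needs only this bounded a.e.\ convergence, and Lemma \ref{unique} does not use $v_t$. The rest of Sections \ref{approxsec}--\ref{conv} applies unchanged, with (S1) used on $D_\delta$.
\end{proof}

\end{document}
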